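\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{setspace}

\title{A remark about binary digits and the spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\onehalfspace

\begin{abstract}
We give a short proof of Thom's theorem that the Cayley graphs of a finitely
generated non-amenable group can have arbitrarily small spectral radius. It
consists of writing the coefficients of a convolution power in base two and
applying the pigeonhole principle. This yields the quantitative form of the
theorem, with the constant $4$ improved to $1/\ln 2$.
\end{abstract}

\maketitle

\section{The spectral radius}

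Let $\Gamma$ be a group and $\lambda$ its left-regular representation on
$\ell^2\Gamma$. For an element $a=\sum_g a_g g$ of the group ring $\R[\Gamma]$,
let $\|a\|$ be the operator norm of $\lambda(a):=\sum_g a_g\lambda(g)$. This norm
is submultiplicative, and group elements have norm one. It is also monotone:
\begin{equation}\label{mono}
0\leq b_g\leq a_g \text{ for all } g\in\Gamma
\quad\Longrightarrow\quad \|b\|\leq\|a\|,
\end{equation}
because $|\lambda(b)\xi|\leq\lambda(a)|\xi|$ holds pointwise for every
$\xi\in\ell^2\Gamma$.

For a finite set $S\subset\Gamma$ we put $[S]:=\sum_{s\in S}s$ and
$S^k:=\{s_1\cdots s_k\mid s_1,\dots,s_k\in S\}$. If $S$ is non-empty and
symmetric, i.e.\ closed under inversion, its spectral radius is
$$\rho(S):=\frac{\|[S]\|}{|S|}.$$
Note that $\|[S]\|\geq1$, by \eqref{mono} applied to a single element of $S$. The
only outside result needed for the main theorem is Kesten's criterion
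\cite{kesten}: if $\Sigma$ is a finite symmetric generating set of a non-amenable
group, then $\rho(\Sigma)<1$.

Taking powers therefore produces multi-sets with small spectral radius, and the
problem is to get rid of the multiplicities. Juschenko and Nagnibeda \cite{juna}
did so for several classes of groups, using among other things the comparison of
$[\Sigma^k]$ with $[\Sigma]^k$ given by \eqref{mono}. Thom \cite{thom} solved the
problem in general. His idea, which we keep, is to apply \eqref{mono} to a
multiple of a characteristic function that lies below $[\Sigma]^k$ and carries a
good share of its mass. To find one, he rearranges the coefficients into a
decreasing function on $[0,1]$ and proves an integral inequality that gives a
large rectangle under its graph. The shortest version of this step that we know in
the literature is the ``box trick'' of Gerasimova, Gruber, Monod and Thom
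\cite[Section 4.2]{ggmt}, stated there for $\ell^p$-norms, in which the
rearranged coefficients are compared with the terms of a series.

We observe that this analytic step can be dropped. The coefficients of
$[\Sigma]^k$ are integers with at most $k\log_2|\Sigma|$ binary digits. Hence
$[\Sigma]^k$ is \emph{equal} to a sum of at most that many multiples of
characteristic functions, and it suffices to take the heaviest summand. No
rearrangement, integral or series is involved. Expanding weights in base two is a
familiar device elsewhere: Spielman and Teng \cite{spte} use it to reduce the
sparsification of weighted graphs to the unweighted case, and it is an exact
variant of the dyadic pigeonholing used for instance in \cite{boga}. We are not
aware of an earlier use of it for the present problem.

\section{The main result}

Since $\log_2x=\ln x/\ln2$ and $1/\ln 2<4$, the following statement contains
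\cite[Theorem 1]{thom}, where the bound is $4k\ln(|\Sigma|)\,\rho(\Sigma)^k$.

\begin{thm}\label{mainthm}
Suppose that the finite symmetric set $\Sigma$ generates a non-amenable group
$\Gamma$. Then, for each integer $k\geq1$, some non-empty symmetric set
$S_k\subset\Sigma^k$ satisfies
$$\rho(S_k)\leq k\cdot\log_2(|\Sigma|)\cdot\rho(\Sigma)^k.$$
Furthermore, the finite symmetric generating sets $S_k\cup\Sigma$ satisfy
$\rho(S_k\cup\Sigma)\to0$ as $k\to\infty$.
\end{thm}

\begin{proof}
Put $d:=|\Sigma|$; as $\Gamma$ is not cyclic, $d\geq2$. The coefficient $w(g)$ of
$g$ in $[\Sigma]^k$ counts the words of length $k$ over $\Sigma$ with product $g$.
Inverting words shows that $w(g^{-1})=w(g)$. Also $w(g)\leq d^{k-1}$, since the
last letter is determined by $g$ and the other letters. So each $w(g)$ has at most
$L:=1+\lfloor(k-1)\log_2d\rfloor\leq k\log_2d$ binary digits.

Let $B_i$ be the set of all $g$ such that $2^i$ occurs in the binary expansion of
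$w(g)$. Each $B_i$ is a symmetric subset of $\Sigma^k$, and
\begin{equation}\label{binary}
[\Sigma]^k=\sum_{i=0}^{L-1}2^i\,[B_i].
\end{equation}
Adding up coefficients gives $d^k=\sum_{i=0}^{L-1}2^i|B_i|$, so that
$2^i|B_i|\geq d^k/L$ for some $i$. Let $S_k$ be this $B_i$. By \eqref{mono} and
\eqref{binary},
$$\rho(S_k)=\frac{\|2^i[B_i]\|}{2^i|B_i|}\leq\frac{\|[\Sigma]\|^k}{d^k/L}
=L\cdot\rho(\Sigma)^k,$$
which gives the first assertion. For the second, the triangle inequality and
$\|[S_k]\|\geq1$ yield
\begin{equation}\label{gen}
\rho(S_k\cup\Sigma)\leq\frac{\|[S_k]\|+d}{|S_k|}\leq(1+d)\cdot\rho(S_k),
\end{equation}
and this tends to zero because $\rho(\Sigma)<1$.
\end{proof}

\begin{rem}
Unlike the sets in \cite{thom} and \cite{ggmt}, the set $S_k$ need not consist of
the elements with the largest coefficients. For $\Sigma=\{a^{\pm1},b^{\pm1}\}$ in
the free group on $a,b$, identity \eqref{binary} reads $[\Sigma]^2=[B_0]+4e$,
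where $B_0$ is the set of the twelve reduced words of length two. The proof selects
$B_0$ and discards the neutral element $e$.
\end{rem}

\section{Some applications}

Theorem \ref{mainthm} can replace \cite[Theorem 1]{thom} in all applications. We
recall two of them; both the statements and the deductions go back to
\cite[Section 3]{thom}.

\subsection{Quantitative statements}

The spectral radius can be made to decay like a power of the number of generators.

\begin{cor}
Let $\Gamma$ and $\Sigma$ be as in Theorem \ref{mainthm}, and let
$0<\alpha<-\ln\rho(\Sigma)/\ln|\Sigma|$. Then $\rho(S)<|S|^{-\alpha}$ holds for
finite symmetric generating sets $S$ of arbitrarily large size.
\end{cor}

\begin{proof}
Put $d:=|\Sigma|$ and $T_k:=S_k\cup\Sigma$. We have $|T_k|\leq2d^k$ and
$d^\alpha\rho(\Sigma)<1$, so Theorem \ref{mainthm} and \eqref{gen} give
$$|T_k|^\alpha\rho(T_k)\leq
2^\alpha(1+d)\,k\log_2(d)\,\bigl(d^\alpha\rho(\Sigma)\bigr)^k\to0.$$
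Finally, $|T_k|\geq1/\rho(T_k)\to\infty$.
\end{proof}

\subsection{Percolation theory}

Consider Bernoulli bond percolation on the Cayley graph of $(\Gamma,S)$. Write
$p_c(\Gamma,S)$ and $p_u(\Gamma,S)$ for the thresholds above which there is almost
surely an infinite cluster and a unique infinite cluster, respectively.

\begin{cor}
Every finitely generated non-amenable group $\Gamma$ satisfies
$p_c(\Gamma,S)<p_u(\Gamma,S)$ for some finite symmetric generating set $S$.
\end{cor}

\begin{proof}
By a result of Pak and Smirnova-Nagnibeda \cite{pasn} (see also
\cite[Section 1]{juna}), the inequality holds whenever $\rho(S)<1/2$. Take
$S=S_k\cup\Sigma$ with $k$ large.
\end{proof}

The same inequality for every finite symmetric generating set, conjectured by
Benjamini and Schramm, has been announced in the recent preprint \cite{openai}.

\end{document}
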